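# A short proof of Novikov's theorem on non-overdetermined inverse scattering at zero energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short self-contained proof of the main theorem of [Novikov 2006]. It states that a small potential in three dimensions is recovered uniquely and stably, by a nonlinear integral equation, from a backscattering-type restriction of its Faddeev amplitude at zero energy. We obtain the same reconstruction procedure, under the same smallness condition and with the same stability constant. The proof rests on two elementary formulas for the reciprocal of the Faddeev symbol: a mean value formula for its modulus and a partial fraction expansion. It also removes the continuity assumption on the Fourier transform of the potential and allows any decay exponent $\mu>1$ in place of $\mu\ge2$.

## 1. Introduction

We study the equation
$$-\Delta\psi+v(x)\psi=0,\qquad x\in\mathbb R^3,\tag{1.1}$$
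for potentials whose Fourier transform $\hat v(p)=(2\pi)^{-3}\int e^{ip\cdot x}v(x)\,dx$ lies in the space $L^\infty_\mu(\mathbb R^3)$ with norm
$$\|u\|_\mu=\operatorname*{ess\,sup}_{p}\frac{|u(p)|}{w(p)},\qquad w(p)=(1+|p|)^{-\mu}.\tag{1.2}$$
The dot product on $\mathbb C^3$ is bilinear, and $k^2=k\cdot k$. Put
$$\Sigma=\{k\in\mathbb C^3:k^2=0\},\qquad D_k(\xi)=\xi^2+2k\cdot\xi=(k+\xi)^2,\quad k\in\Sigma,\ \xi\in\mathbb R^3.\tag{1.3}$$
The Faddeev function $H$ is defined by the equation
$$H(k,p)=\hat v(p)-\int_{\mathbb R^3}\frac{\hat v(p+\xi)H(k,-\xi)}{D_k(\xi)}\,d\xi,\qquad k\in\Sigma,\ p\in\mathbb R^3.\tag{1.4}$$
Its restriction to the five-dimensional manifold
$$\Omega=\{(k,p)\in\mathbb C^3\times(\mathbb R^3\setminus0):k^2=(k-p)^2=0\}\tag{1.5}$$
is the generalized scattering amplitude $h(k,k-p)$. Fix a measurable field of unit vectors $\gamma(p)\perp p$ and set
$$R(p)=H\Big(\frac p2+\frac{i|p|}2\gamma(p),\,p\Big).\tag{1.6}$$
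Like $v$, the function $R$ depends on three variables.

**Problem 1.** (a) Recover $v$ from $R$. (b) Recover $v$ approximately from the values of $R$ in a ball $|p|<2\tau$.

The amplitude $h$ goes back to Faddeev [F]. Its $\bar\partial$-equation was found and developed in [BC], [HN]; see [FK] for a recent derivation and application. By [No1], for compactly supported $v$ the amplitude can be computed from the Dirichlet-to-Neumann map, which links Problem 1 to electrical impedance tomography. Novikov solved Problem 1 for small potentials in [No3], building on [No2]. Related reconstructions without smallness, from larger data sets, are given in [No4].

The proof in [No3] is the only proof of its main theorem that we know. It has three substantial parts:

- a bound for the integral operator in (1.4), obtained by a long case analysis (Section 8 there);
- the $\bar\partial$-equation, quoted from the literature and transformed to suitable coordinates (Section 9);
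- pointwise bounds for the right-hand side of that equation, based on estimates from [No2], and bounds for their Cauchy transforms (Sections 10 and 11).

In the present work these are replaced by two observations.

(I) The function $1/|D_k(\xi)|$ is the mean of $|\xi-\eta|^{-2}$ over the circle $D_k(\eta)=0$. This gives the operator bound in a few lines.

(II) Along a fibre $p=\mathrm{const}$ of $\Omega$, the function $1/D_k(\xi)$ is rational, with two poles lying on opposite rays. Expanding the Born series in partial fractions gives the nonlinear integral equation directly. The position of the poles reduces the nonlinear estimate to the linear one from (I).

In particular, we use neither the $\bar\partial$-equation nor any regularity of $H$ in $k$.

The coordinates, the integral equation and the concluding contraction argument are those of [No3]. The translation identity used in Section 8 is the one behind the $\bar\partial$-equation of [BC], [HN]. Recovering a rational amplitude from residues that factor into lower amplitudes is familiar from [BCFW]. The integral in (I) is the classical Poisson integral. No result of these works is assumed below.

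## 2. Main results

We first describe the reconstruction procedure of [No3]. All functions are taken to be Borel, after a change on a null set if necessary.

For $p\ne0$ choose a unit vector $\theta(p)\perp p$ and let $\omega=p\times\theta/|p|$. Then $(k,p)\in\Omega$ if and only if $k=p/2+\kappa_1\theta+\kappa_2\omega$ with $\kappa_1^2+\kappa_2^2=-p^2/4$. Writing $\kappa_1\pm i\kappa_2=i|p|\lambda^{\pm1}/2$, we parametrize these $k$ bijectively by
$$k(\lambda,p)=\frac p2+\frac{i|p|}4\Big(\lambda+\frac1\lambda\Big)\theta+\frac{|p|}4\Big(\lambda-\frac1\lambda\Big)\omega,\qquad\lambda\in\mathbb C\setminus0.\tag{2.1}$$
For functions on $\Omega$ we abbreviate $U(k(\lambda,p),p)$ to $U(\lambda,p)$. Let $\lambda_0(p)$ be the coordinate of the point in (1.6), so that $R(p)=H(\lambda_0(p),p)$.

For $k\in\Sigma$, the vectors $\operatorname{Re}k$ and $\operatorname{Im}k$ are orthogonal and have a common length $\rho$. Hence
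$$D_k(\xi)=|z|^2-\rho^2+2i\,z\cdot\operatorname{Im}k,\qquad z=\xi+\operatorname{Re}k.\tag{2.2}$$
The zero set of $D_k$ is therefore the circle
$$\xi_k(\varphi)=(\cos\varphi-1)\operatorname{Re}k+\sin\varphi\;k^\perp,\qquad k^\perp=\rho^{-1}\operatorname{Im}k\times\operatorname{Re}k,\tag{2.3}$$
where $k^\perp=0$ if $k=0$. For functions $U,V$ on $\Omega$ define
$$\{U,V\}(\zeta,p)=-\frac{\pi|p|}{4\bar\zeta}\int_0^{2\pi}\Big(\frac{|\zeta|^2-1}{2|\zeta|}(\cos\varphi-1)-\sin\varphi\Big)U(k,-\xi)\,V(k+\xi,p+\xi)\,d\varphi,\tag{2.4}$$
where $k=k(\zeta,p)$ and $\xi=\xi_k(\varphi)$. The arguments of $U$ and $V$ lie in $\Omega$ unless $\xi\in\{0,-p\}$. Further, let
$$I(U,V)(\lambda,p)=-\frac1\pi\int_{\mathbb C}\{U,V\}(\zeta,p)\,\frac{d\operatorname{Re}\zeta\;d\operatorname{Im}\zeta}{\zeta-\lambda},\tag{2.5}$$
$$M(U)(\lambda,p)=I(U,U)(\lambda,p)-I(U,U)(\lambda_0(p),p).\tag{2.6}$$

Let $|||U|||$ be the least $c$ such that, for almost every $p$, one has $|U(\lambda,p)|\le c\,w(p)$ for all $\lambda$. Let $X_\mu$ be the corresponding Banach space. Restriction to $\lambda=\lambda_0(p)$ maps $X_\mu$ to $L^\infty_\mu$ without increasing norms.

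The constants $a,b$ of the theorem are those in the inequalities
$$J(k,p):=\int_{\mathbb R^3}\frac{w(\xi)w(p+\xi)}{|D_k(\xi)|}\,d\xi\le a\,w(p),\qquad k\in\Sigma,\ p\in\mathbb R^3,\tag{2.7}$$
$$|||I(U,V)|||\le b\,|||U|||\;|||V|||,\qquad U,V\in X_\mu.\tag{2.8}$$

**Theorem 2.1.** *Let $\mu>1$. Then (2.7) and (2.8) hold with*
$$a=\frac{2^{\mu+2}\pi}{\mu-1},\qquad b=3a.\tag{2.9}$$
*Now let $a,b$ be any positive constants for which (2.7) and (2.8) hold. Suppose that*
$$\|\hat v\|_\mu\le C<\frac1{a+8b},\tag{2.10}$$
*and put $r=2C/(1-aC)$. Then:*

*(i) Equation (1.4) is uniquely solvable in $L^\infty_\mu$ for each $k\in\Sigma$, and*
$$\|R\|_\mu\le\frac C{1-aC}.\tag{2.11}$$

*(ii) For any function $R_{appr}$ satisfying (2.11), the equation*
$$H_{appr}=R_{appr}+M(H_{appr})\tag{2.12}$$
*has exactly one solution with $|||H_{appr}|||\le r$. The successive approximations starting from $0$ converge to it geometrically. The following limit exists and has the stated value:*
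$$\hat v_{appr}(p):=\lim_{\lambda\to\infty}H_{appr}(\lambda,p)=R_{appr}(p)-I(H_{appr},H_{appr})(\lambda_0(p),p).\tag{2.13}$$

*(iii) If $R_{appr}=R$, then $H_{appr}=H|_\Omega$ and $\hat v_{appr}=\hat v$. Thus $R$ determines $\hat v$.*

*(iv) For every $R_{appr}$ as in (ii),*
$$\|\hat v-\hat v_{appr}\|_\mu\le\frac{1-aC}{1-(a+8b)C}\,\|R-R_{appr}\|_\mu.\tag{2.14}$$

**Remark 2.1.** Theorem 2.1 of [No3] is the case where $\mu\ge2$, $\hat v$ is continuous, $a=c_1(\mu)$ and $b=c_6(\mu)$. Our (2.12) is equation (6.6) there, and (2.13) consists of (7.1b) and (7.2b).

Those constants are admissible here. Inequality (2.7) with $a=c_1$ is (8.3a) of [No3]. Inequality (2.8) with $b=c_6$ is (6.15a), except that [No3] takes the essential supremum in both variables. That norm does not exceed ours. It equals ours on $I(U,V)$, which is continuous in $\lambda\neq0$ as an absolutely convergent Cauchy integral (Lemma 4.2) with locally bounded density.

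The solution of Problem 1b given in [No3] follows as well.

**Corollary 2.1.** *Assume in addition that $\hat v\in L^\infty_{\mu^*}$ with $\mu^*>\mu$. Then $R\in L^\infty_{\mu^*}$. If $R_{appr}$ equals $R$ for $|p|<2\tau$ and vanishes elsewhere, then*
$$\|\hat v-\hat v_{appr}\|_\mu\le\frac{1-aC}{1-(a+8b)C}\;\frac{\|R\|_{\mu^*}}{(1+2\tau)^{\mu^*-\mu}}.\tag{2.15}$$

In Section 5 we deduce these results from four lemmas stated in Sections 3 and 4. The lemmas are proved in Sections 6–8.

## 3. Direct scattering and the Born series

**Lemma 3.1.** *Let $\mu>1$. Then (2.7) holds with $a=2^{\mu+2}\pi/(\mu-1)$. Moreover, with $\delta=\min(\mu-1,1/2)$,*
$$J(k,p)\le c(\mu)\,|\operatorname{Im}k|^{-\delta}\,w(p),\qquad k\in\Sigma\setminus0,\ p\in\mathbb R^3.\tag{3.1}$$

The proof is in Section 6.

Suppose that $\|\hat v\|_\mu\le C<1/a$, and choose a representative with $|\hat v|\le Cw$ everywhere. Define
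$$H_0(k,p)=\hat v(p),\qquad H_{n+1}(k,p)=-\int_{\mathbb R^3}\frac{\hat v(p+\xi)H_n(k,-\xi)}{D_k(\xi)}\,d\xi.\tag{3.2}$$
By (2.7), the integral operator here has norm at most $aC<1$ in $L^\infty_\mu$. So the unique solution of (1.4) is given, for all $k$ and $p$, by
$$H=\sum_{n\ge0}H_n,\qquad |H_n(k,p)|\le C(aC)^nw(p),\qquad |H(k,p)|\le\frac{C\,w(p)}{1-aC}.\tag{3.3}$$
Iterating (3.2) gives the absolutely convergent integral
$$H_n(k,p)=(-1)^n\int_{\mathbb R^{3n}}\frac{\prod_{j=0}^n\hat v(\xi_j-\xi_{j+1})}{\prod_{j=1}^nD_k(\xi_j)}\,d\xi_1\cdots d\xi_n,\qquad\xi_0=0,\quad\xi_{n+1}=-p.\tag{3.4}$$

## 4. Partial fractions and a quadratic equation for $H$ on $\Omega$

Fix $p\ne0$. Dependence on $p$ is partly suppressed in the notation.

**Lemma 4.1.** *For $\xi\in\mathbb R^3\setminus\mathbb Rp$, the function $\lambda\mapsto D_{k(\lambda,p)}(\xi)$ has exactly two zeros $\lambda_+(\xi)\ne\lambda_-(\xi)$ in $\mathbb C\setminus0$. They can be labelled so that*
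$$\frac1{D_{k(\lambda,p)}(\xi)}=K_+(\lambda,\xi)+K_-(\lambda,\xi),\qquad K_\pm(\lambda,\xi)=\pm\frac1{|\xi|\,|p+\xi|}\,\frac{\lambda_\pm(\xi)}{\lambda-\lambda_\pm(\xi)}.\tag{4.1}$$
*For all $\lambda\ne0$,*
$$\int_{\mathbb R^3}\big(|K_+(\lambda,\xi)|+|K_-(\lambda,\xi)|\big)\,w(\xi)w(p+\xi)\,d\xi\le3a\,w(p),\tag{4.2}$$
*and this integral tends to $0$ as $\lambda\to\infty$.*

Write $k_\pm(\xi)=k(\lambda_\pm(\xi),p)$. The next lemma identifies $K_\pm$ as the kernels of the operator $I$.

**Lemma 4.2.** *For $U,V\in X_\mu$ and $\lambda\ne0$, the integral in $(\zeta,\varphi)$ defining $I(U,V)$ converges absolutely, and*
$$I(U,V)(\lambda,p)=-\sum_\pm\int_{\mathbb R^3}K_\pm(\lambda,\xi)\,U(k_\pm(\xi),-\xi)\,V(k_\pm(\xi)+\xi,p+\xi)\,d\xi.\tag{4.3}$$

Both lemmas are proved in Section 7. Formula (4.3) shows that $I(U,V)$ does not depend on the representatives of $U$ and $V$. Together with Lemma 4.1, it gives (2.8) with $b=3a$, and also
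$$\lim_{\lambda\to\infty}I(U,V)(\lambda,p)=0,\qquad p\neq0.\tag{4.4}$$

**Lemma 4.3.** *For $n\ge1$, at every point of $\Omega$,*
$$H_n=\sum_{j=1}^nI(H_{j-1},H_{n-j}).\tag{4.5}$$

The proof is in Section 8. By (3.3), (4.2) and (4.3), we may sum (4.5) over $n$. This gives the following result.

**Proposition 4.1.** *If $\|\hat v\|_\mu<1/a$, then at every point of $\Omega$*
$$H=\hat v+I(H,H).\tag{4.6}$$

## 5. Finding $H$ and $\hat v$ from $R$

*Proof of Theorem 2.1.* The values (2.9) were obtained in Sections 3 and 4. Part (i) and the bound $|||H|||\le r/2$ follow from (3.3).

Since $I(U,U)-I(V,V)=I(U-V,U)+I(V,U-V)$, inequality (2.8) gives
$$|||M(U)-M(V)|||\le2b\,\big(|||U|||+|||V|||\big)\,|||U-V|||.\tag{5.1}$$
By (2.10),
$$q:=4br=\frac{8bC}{1-aC}<1.$$
The map $U\mapsto R_{appr}+M(U)$ sends the ball $|||U|||\le r$ into itself, because $r/2+2br^2\le r$. By (5.1) its Lipschitz constant on this ball is at most $q$. The contraction principle yields the assertions about (2.12). Formula (2.13) follows from (2.6) and (4.4). This proves (ii).

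Subtracting from (4.6) its value at $\lambda_0(p)$, we get $H=R+M(H)$. Hence $H$ is the fixed point corresponding to $R$. By (4.6) and (4.4), $H(\lambda,p)\to\hat v(p)$ as $\lambda\to\infty$, for every $p\ne0$. This proves (iii).

Finally, subtracting the equations for $H$ and $H_{appr}$ gives
$$|||H-H_{appr}|||\le\|R-R_{appr}\|_\mu+q\,|||H-H_{appr}|||.$$
Letting $\lambda\to\infty$, we conclude that
$$\|\hat v-\hat v_{appr}\|_\mu\le|||H-H_{appr}|||\le(1-q)^{-1}\|R-R_{appr}\|_\mu.$$
This is (2.14). ∎

*Proof of Corollary 2.1.* The vector $k$ in (1.6) has $|\operatorname{Im}k|=|p|/2$. For large $|p|$, estimate (3.1) with exponent $\mu^*$ shows that the operator in (3.2) has norm at most $1/2$ for the weight $(1+|\cdot|)^{-\mu^*}$. Hence $|R(p)|\le2\|\hat v\|_{\mu^*}(1+|p|)^{-\mu^*}$ for almost all such $p$. Since $R$ is bounded, $R\in L^\infty_{\mu^*}$.

The truncation $R_{appr}$ satisfies (2.11), and $\|R-R_{appr}\|_\mu\le(1+2\tau)^{\mu-\mu^*}\|R\|_{\mu^*}$. Now apply (2.14). ∎

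**Remark 5.1.** If one asks only for local invertibility of $\hat v\mapsto R$, and not for the procedure (2.12), (2.13), then Lemma 3.1 alone suffices. One inverts the Born series, as in the classical approach to backscattering [Mos], [P].

Indeed, $H_n$ is $(n+1)$-linear in $\hat v$, with norm at most $a^n$. So on a ball $\|\hat v\|_\mu\le\varepsilon\le1/(4a)$, the map $\hat v\mapsto R-\hat v$ is bounded by $\varepsilon/3$ and has Lipschitz constant at most $\sum_{n\ge1}(n+1)4^{-n}=7/9$. By the contraction principle, every $R$ with $\|R\|_\mu\le\varepsilon/2$ comes from exactly one $\hat v$ in this ball. Together with (3.3), this proves the characterization stated with an outline of proof as Theorem 2.2 of [No3], with $c_7=1/(4a)$.

## 6. Proof of Lemma 3.1

We claim that
$$\frac1{|D_k(\xi)|}=\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{|\xi-\xi_k(\varphi)|^2}.\tag{6.1}$$
This is trivial for $k=0$. For $k\ne0$, let $z=\xi+\operatorname{Re}k$, and let $z'$ be the component of $z$ orthogonal to $\operatorname{Im}k$. By (2.3), for some $\varphi_0$,
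$$|\xi-\xi_k(\varphi)|^2=A-B\cos(\varphi-\varphi_0),\qquad A=|z|^2+\rho^2,\quad B=2\rho|z'|.$$
The mean of $(A-B\cos\varphi)^{-1}$ is $(A^2-B^2)^{-1/2}$. By (2.2),
$$A^2-B^2=(|z|^2-\rho^2)^2+4(z\cdot\operatorname{Im}k)^2=|D_k(\xi)|^2.$$
This proves (6.1).

By convexity, $(1+|p|)^\mu\le2^{\mu-1}\big((1+|\xi|)^\mu+(1+|p+\xi|)^\mu\big)$. Equivalently,
$$w(\xi)w(p+\xi)\le2^{\mu-1}w(p)\big(w(\xi)+w(p+\xi)\big).$$
Put $g(\eta)=\int w(\xi)|\xi-\eta|^{-2}d\xi$. Then (6.1) gives
$$J(k,p)\le\frac{2^{\mu-1}w(p)}{2\pi}\int_0^{2\pi}\big[g(\xi_k(\varphi))+g(p+\xi_k(\varphi))\big]\,d\varphi.\tag{6.2}$$
Both $w(\xi)$ and $|\xi|^{-2}$ decrease with $|\xi|$, so
$$\big(w(\xi)-w(\xi-\eta)\big)\big(|\xi|^{-2}-|\xi-\eta|^{-2}\big)\ge0.$$
Integration gives the usual rearrangement bound $g(\eta)\le g(0)=4\pi/(\mu-1)$. With (6.2), this proves (2.7) with the stated constant.

For (3.1), note that $w(\xi)\le|\xi|^{-1-\delta}$, so $g(\eta)\le c|\eta|^{-\delta}$ by scaling. Take a unit vector orthogonal to both $\operatorname{Im}k$ and $p-\operatorname{Re}k$. Projecting onto it, we get $|p+\xi_k(\varphi)|\ge\rho\,|\cos(\varphi-\varphi_1)|$ for some $\varphi_1$. The same argument applies with $0$ in place of $p$. Since $|\cos\varphi|^{-\delta}$ is integrable, (6.2) implies (3.1). ∎

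## 7. Proofs of Lemmas 4.1 and 4.2

Put $e_\psi=\omega\cos\psi-\theta\sin\psi$. For $\zeta=se^{i\psi}$ with $s>0$, and $k=k(\zeta,p)$, formula (2.1) gives
$$\operatorname{Re}k=\frac p2+\sigma e_\psi,\qquad\operatorname{Im}k=\rho\,(\theta\cos\psi+\omega\sin\psi),\qquad k^\perp=\sigma\frac p{|p|}-\frac{|p|}2e_\psi,\tag{7.1}$$
where
$$\sigma=\frac{|p|}4\Big(s-\frac1s\Big),\qquad\rho=\frac{|p|}4\Big(s+\frac1s\Big).\tag{7.2}$$

*Proof of Lemma 4.1.* Use cylindrical coordinates $\xi=x\,p/|p|+y\,e_\psi$, where $y\ne0$ may have either sign. Set
$$\alpha=\xi\cdot(p+\xi),\qquad\beta=|p|y,\qquad m=|\xi|\,|p+\xi|,\qquad t=\lambda e^{-i\psi}.$$
Since $|\beta|=|\xi\times(p+\xi)|$, we have $\alpha^2+\beta^2=m^2$. By (2.1),
$$D_{k(\lambda,p)}(\xi)=\alpha+\frac\beta2\Big(t-\frac1t\Big)=\frac\beta{2t}(t-t_+)(t-t_-),\qquad t_\pm=\frac{-\alpha\pm m}\beta.\tag{7.3}$$
Here $t_+$ has the sign of $y$, and $t_-$ has the opposite sign. As $\beta(t_+-t_-)=2m$,
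$$\frac1{D_{k(\lambda,p)}(\xi)}=\frac1m\Big(\frac{t_+}{t-t_+}-\frac{t_-}{t-t_-}\Big).$$
This is (4.1) with $\lambda_\pm=t_\pm e^{i\psi}$. These numbers are unchanged under $(y,\psi)\mapsto(-y,\psi+\pi)$, so they are well-defined functions of $\xi$.

We have $|K_\pm|=m^{-1}|1-t/t_\pm|^{-1}$, and at least one of the numbers $t/t_\pm$ has nonpositive real part. Also, (7.3) gives $|D_{k(1,p)}(\xi)|=|\alpha-i\beta\sin\psi|\le m$. Therefore
$$K_{\min}:=\min(|K_+|,|K_-|)\le\frac1m\le\frac1{|D_{k(1,p)}(\xi)|}.\tag{7.4}$$
By the triangle inequality, $|K_+|+|K_-|\le|K_++K_-|+2K_{\min}$. So the integral in (4.2) is at most
$$J(k(\lambda,p),p)+2\int_{\mathbb R^3}K_{\min}\,w(\xi)w(p+\xi)\,d\xi.$$
By (7.4) and (2.7), this does not exceed $3a\,w(p)$.

As $\lambda\to\infty$, the first term tends to $0$ by (3.1) and (7.2). The second tends to $0$ by dominated convergence, since $K_{\min}\to0$ pointwise and (7.4) provides a majorant. ∎

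*Proof of Lemma 4.2.* We change variables from $(\zeta,\varphi)$ to $\xi=\xi_{k(\zeta,p)}(\varphi)$. By (2.3) and (7.1), $\xi=x\,p/|p|+y\,e_\psi$ with
$$x=\frac{|p|}2(\cos\varphi-1)+\sigma\sin\varphi,\qquad y=\sigma(\cos\varphi-1)-\frac{|p|}2\sin\varphi.\tag{7.5}$$
The full factor multiplying $UV$ in (2.4) is thus $-\pi y/(2\bar\zeta)$. Since $d\sigma=\rho\,ds/s$, the area element in (2.5) is $|\zeta|^2\rho^{-1}d\sigma\,d\psi$. Hence
$$I(U,V)(\lambda,p)=\iiint\frac\zeta{\zeta-\lambda}\,U(k,-\xi)\,V(k+\xi,p+\xi)\,\frac y{2\rho}\,d\sigma\,d\varphi\,d\psi.\tag{7.6}$$

Discard the null set $y=0$. Since $D_k(\xi)=0$, the number $s$ is the positive root in (7.3). So $\zeta=\lambda_\pm(\xi)$ on the region $\pm y>0$. Conversely, every $\xi\notin\mathbb Rp$ lies on the circle (2.3) for $k=k_\pm(\xi)$, and this determines $\varphi$. Thus each of the two regions $\pm y>0$ is mapped bijectively onto $\mathbb R^3\setminus\mathbb Rp$.

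From (7.5),
$$\frac{\partial(x,y)}{\partial(\sigma,\varphi)}=\sin\varphi\Big(-\sigma\sin\varphi-\frac{|p|}2\cos\varphi\Big)-(\cos\varphi-1)\Big(\sigma\cos\varphi-\frac{|p|}2\sin\varphi\Big)=y.$$
Therefore $d\xi=|y|\,dx\,dy\,d\psi=y^2\,d\sigma\,d\varphi\,d\psi$. The roots in (7.3) are $s$ and $-1/s$, so $s+1/s=2m/|\beta|$, that is, $m=2\rho|y|$. On the region $\pm y>0$ we obtain
$$\frac\zeta{\zeta-\lambda}\,\frac y{2\rho}\,d\sigma\,d\varphi\,d\psi=\pm\frac{\lambda_\pm}{\lambda_\pm-\lambda}\,\frac{d\xi}m=-K_\pm(\lambda,\xi)\,d\xi.$$
Applied to absolute values, this substitution and (4.2) show that (7.6) converges absolutely. Applied to (7.6) itself, it gives (4.3). ∎

## 8. Proof of Lemma 4.3

Fix $p\ne0$. For almost every $(\xi_1,\dots,\xi_n)$, the $2n$ numbers $\lambda_\pm(\xi_j)$ are distinct. Indeed, a coincidence for $i\neq j$ forces $\xi_i$ to lie on the zero circle of $D_{k_+(\xi_j)}$ or of $D_{k_-(\xi_j)}$.

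For such points, (4.1) shows that $\prod_j1/D_{k(\lambda,p)}(\xi_j)$ is a rational function of $\lambda$ that has only simple poles and vanishes at infinity. It is therefore the sum of its principal parts:
$$\prod_{j=1}^n\frac1{D_{k(\lambda,p)}(\xi_j)}=\sum_{j=1}^n\sum_\pm K_\pm(\lambda,\xi_j)\prod_{i\ne j}\frac1{D_{k_\pm(\xi_j)}(\xi_i)}.\tag{8.1}$$

Insert (8.1) into (3.4). In the term with indices $(j,\pm)$, hold $\xi=\xi_j$ fixed and write $k'=k_\pm(\xi)$. Since $(k'+\xi)^2=D_{k'}(\xi)=0$, we have
$$k'+\xi\in\Sigma,\qquad D_{k'}(\xi+\eta)=(k'+\xi+\eta)^2=D_{k'+\xi}(\eta).\tag{8.2}$$
The integral over the other variables splits into two factors, each of the form (3.4).

- The variables $\xi_1,\dots,\xi_{j-1}$ form a chain from $0$ to $\xi$. They give $(-1)^{j-1}H_{j-1}(k',-\xi)$.
- The variables $\eta_i=\xi_{j+i}-\xi$, $1\le i\le n-j$, form a chain from $0$ to $-(p+\xi)$. By (8.2), they give $(-1)^{n-j}H_{n-j}(k'+\xi,p+\xi)$.

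The same computation with absolute values, using (2.7) at $k'$ and at $k'+\xi$, bounds the absolute integral of this term by
$$C^{n+1}a^{n-1}\int_{\mathbb R^3}|K_\pm(\lambda,\xi)|\,w(\xi)w(p+\xi)\,d\xi.$$
This is finite by (4.2), so Fubini's theorem applies to each term separately. We obtain
$$H_n(\lambda,p)=-\sum_{j=1}^n\sum_\pm\int_{\mathbb R^3}K_\pm(\lambda,\xi)\,H_{j-1}(k_\pm(\xi),-\xi)\,H_{n-j}(k_\pm(\xi)+\xi,p+\xi)\,d\xi.$$
By (4.3), this is (4.5). ∎
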